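\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\px}{{p(\cdot)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H^{n-1}}
\newcommand{\cL}{\mathcal L^n}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

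\title[Relaxation in BV with generalized Orlicz growth]
{Relaxation in BV of Carath\'eodory integrands with variable exponent and generalized Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We represent the relaxation of a vectorial integral functional whose growth may be linear in one part of the domain and superlinear in another. The integrand is any Carath\'eodory function comparable to a doubling generalized Orlicz function satisfying (A0) and (A1). This covers all $\log$-H\"older continuous exponents, and the formula for the Cantor part appears to be new even for linear growth. For the quasiconvex energy $\int f(\nabla u)^{p(x)}\,dx$ we give sharp bounds for the singular part, and we compute it when $p$ depends on one variable.
\end{abstract}

\maketitle

\section{Introduction and main results}

Energies whose growth rate varies from point to point were proposed by Zhikov \cite{Zhi86} as models of composite materials. The associated variable exponent and generalized Orlicz spaces are the subject of \cite{DieHHR11,HarH19}. In several image restoration models inspired by \cite{CheLR06}, the growth is linear on part of the domain. Limits of sequences with bounded energy can then have jumps and Cantor parts, and one has to find the energy that these carry. For scalar convex energies this was done in \cite{HarHL08,HarHLT13} for variable exponents, in \cite{HarH21} for double phase growth and in \cite{EleHH25} for generalized Orlicz growth.

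Bertazzoni, Harjulehto, H\"ast\"o and Zappale \cite{BHHZ} recently considered the vectorial energy $\int_\Omega f(\nabla u)^{p(x)}\,dx$, where $f:\R^{m\times n}\to[0,\infty)$ satisfies
\begin{itemize}
\item[(H)] $f$ is continuous and quasiconvex, $f(0)=0$ and $|\xi|\lesssim f(\xi)\lesssim 1+|\xi|$.
\end{itemize}
On Lipschitz domains they identified its relaxation in $\BV^\px(\Omega;\R^m)$ as
\begin{equation}\label{eq:old}
\int_\Omega f(\nabla u)^{p(x)}\,dx+\int_{\{p=1\}}f^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|,
\end{equation}
where $f^\infty(\xi):=\limsup_{t\to\infty}f(t\xi)/t$. Their Theorem~1.3 is stated for $\log$-H\"older continuous $p$. However, as their introduction indicates, the proof uses \emph{strong} $\log$-H\"older continuity, which requires in addition that $(p(y)-1)\log\frac1{|x-y|}\to0$ as $y\to x$, uniformly in $x\in\{p=1\}$. The corresponding assumption in \cite{EleHH25} is called restricted (VA1). That the standard conditions are not enough for formulas like \eqref{eq:old} was observed in \cite[Section~3]{HarHL08} and \cite{EleHH25}; see also Example~\ref{ex:sharp}. This leaves the question of what the relaxation is under the standard conditions.

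The difficulty is that $|\nabla u|^{p(x)-1}$ then acts as a discontinuous weight on concentrating gradients, and discontinuous weights are a problem already for linear growth. In the scalar convex case they are covered by the theorem of Bouchitt\'e and Dal Maso \cite{BouD93}. For vector-valued maps, the relaxation theorems \cite{AmbD92,FonM93} concern integrands continuous in $x$. The global method of Bouchitt\'e, Fonseca and Mascarenhas \cite{BouFM98} gives the bulk and jump parts in general, but for the Cantor part it requires continuity under translations. Later work replaces this by the assumption that certain cell formulas do not depend on $x$; see \cite{CagDSZ22} and, for bounded deformation, \cite{DalD26}.

In this paper we obtain a full integral representation with no continuity assumption beyond the standard condition (A1) on the growth function. Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $\phi$ be a convex $\Phi$-function (see Section~\ref{sect:prelim} for the definitions). Let $F:\Omega\times\R^{m\times n}\to[0,\infty)$ be a Carath\'eodory function such that
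\begin{equation}\label{eq:growth}
\tfrac1M\phi(x,|\xi|)-M\le F(x,\xi)\le M\big(1+\phi(x,|\xi|)\big)
\end{equation}
for some $M\ge1$. For $u\in L^\phi(\Omega;\R^m)$ we set
\[
\cF(u):=\inf\Big\{\liminf_{h\to\infty}\int_\Omega F(x,\nabla u_h)\,dx\ \Big|\ u_h\in W^{1,\phi}(\Omega;\R^m),\ u_h\to u\text{ in }L^\phi\Big\}.
\]

The densities of $\cF$ come from Dirichlet problems on small balls. For an integrand $G$ with linear growth, a ball $B\Subset\Omega$ and $v\in\BV(B;\R^m)$, let
\[
\mm_G(v,B):=\inf\Big\{\int_BG(y,\nabla w)\,dy\ \Big|\ w\in W^{1,1}(B;\R^m),\ w=v\text{ on }\partial B\Big\},
\]
where boundary values are inner traces. We use the data $\ell_\xi(y):=\xi y$ and, when $\xi=a\otimes\nu$ with $|\nu|=1$, the step $\sigma_{x,\xi}(y):=\frac a2\sgn((y-x)\cdot\nu)$. With $\omega_d$ denoting the volume of the unit ball of $\R^d$, define
\begin{equation}\label{eq:cell}
\begin{gathered}
G^a(x,\xi):=\liminf_{r\to0}\frac{\mm_G(\ell_\xi,B(x,r))}{\omega_nr^n},\qquad
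G^j(x,\xi):=\liminf_{r\to0}\frac{\mm_G(\sigma_{x,\xi},B(x,r))}{\omega_{n-1}r^{n-1}},\\
G^c(x,\xi):=\sup_{t>0}\frac{G^j(x,t\xi)}t.
\end{gathered}
\end{equation}
We apply this to the truncated integrands
\[
F_k(x,\xi):=\min\{F(x,\xi),\,k(1+|\xi|)\},\qquad k\in\N,
\]
and write $F^a:=\sup_kF_k^a$, $F^j:=\sup_kF_k^j$ and $F^c:=\sup_kF_k^c$. These functions may take the value $\infty$, and $F^c(x,\xi)=\sup_{t>0}F^j(x,t\xi)/t$.

\begin{theorem}\label{thm:main}
Let $\phi$ satisfy {\rm(A0)}, {\rm(A1)} and {\rm(aDec)}, and let $F$ be a Carath\'eodory function satisfying \eqref{eq:growth}. Then
\[
\cF(u)=\int_\Omega F^a(x,\nabla u)\,dx+\int_{J_u}F^j(x,[u]\otimes\nu_u)\,d\cH+\int_\Omega F^c\Big(x,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu|
\]
for every $u\in\BV(\Omega;\R^m)\cap L^\phi(\Omega;\R^m)$. In particular this holds on $\BV^\phi(\Omega;\R^m)$, which is the set where $\cF$ is finite.
\end{theorem}

The integrand need not be quasiconvex, continuous in $x$ or have a recession function, and $\partial\Omega$ is arbitrary. To our knowledge, the representation of the Cantor part is new for $m\ge2$ even when $\phi(x,t)=t$.

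In general the densities are only given by cell formulas. For composite integrands we can say more. Let $\phi'_\infty(x):=\lim_{t\to\infty}\phi(x,t)/t$ and $Y:=\{\phi'_\infty<\infty\}$. Define
\[
\gamma_-(x):=\sup\Big\{s\ge0\ \Big|\ \lim_{r\to0}r^{1-n}\int_{B(x,r)}\phi^*(y,s)\,dy=0\Big\},
\]
and let $\gamma_+(x)\in[0,\infty]$ be the infimum of those $s>0$ for which the set
\begin{equation}\label{eq:exc}
\Big\{y\in\Omega\ \Big|\ \phi\Big(y,\frac T{|x-y|}\Big)>\frac{sT}{|x-y|}\Big\}
\end{equation}
has lower density zero at $x$ for every $T>0$.

\begin{theorem}\label{thm:comp}
Let $\phi$ satisfy {\rm(A0)}, {\rm(A1)} and {\rm(aDec)}, and suppose that each $\phi(\cdot,t)$ is lower semicontinuous at the points of $Y$. Let $F(x,\xi)=\phi(x,f(\xi))$, where $f$ satisfies {\rm(H)}. Then $F^a(x,\cdot)=F(x,\cdot)$ for almost every $x$, and
\[
\phi'_\infty(x)f^\infty(\xi)\le\gamma_-(x)f^\infty(\xi)\le F^j(x,\xi)\le F^c(x,\xi)\le\gamma_+(x)f^\infty(\xi)
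\]
for every $x\in\Omega$ and every rank-one $\xi$. If $\gamma_+=\phi'_\infty$ holds $\cH$-almost everywhere in $Y$, then
\begin{equation}\label{eq:explicit}
\cF(u)=\int_\Omega\phi(x,f(\nabla u))\,dx+\int_Y\phi'_\infty(x)\,f^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|
\end{equation}
for every $u\in\BV^\phi(\Omega;\R^m)$.
\end{theorem}

For double phase growth this gives \eqref{eq:explicit} up to and including the borderline exponent (Example~\ref{ex:dp}). For $\phi(x,t)=t^{p(x)}$ we have $Y=\{p=1\}$, and for $x\in Y$ we set
\[
\kappa(x):=\inf\Big\{s>0\ \Big|\ \big\{y\mid(p(y)-1)\log\tfrac1{|x-y|}>s\big\}\text{ has lower density zero at }x\Big\}.
\]
This is at most the $\log$-H\"older constant of $p$, and it vanishes identically if $p$ is strongly $\log$-H\"older continuous.

\begin{theorem}\label{thm:px}
Let $p:\Omega\to[1,\infty)$ be $\log$-H\"older continuous, let $f$ satisfy {\rm(H)} and let $F(x,\xi)=f(\xi)^{p(x)}$. Then Theorem~\ref{thm:main} applies, $F^a=F$ almost everywhere, and the following hold.
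\begin{enumerate}
\item On rank-one matrices, $F^j=F^c=\infty$ outside $Y$ and
\[
f^\infty\le F^j(x,\cdot)\le F^c(x,\cdot)\le e^{\kappa(x)}f^\infty\qquad\text{for }x\in Y.
\]
Thus $\cF$ equals \eqref{eq:old} on $\BV^\px(\Omega;\R^m)$ if $\kappa=0$ holds $\cH$-almost everywhere in $Y$.
\item If $\lim_{t\to\infty}f(t\xi)/t$ exists for every $\xi\in\R^{m\times n}$, then $F^j=F^c$.
\item Suppose that $p(x)=q(x_n)$ with $q:\R\to[1,\infty)$ $\log$-H\"older continuous, and let
\[
\gamma(z):=\sup\big\{s\ge1\mid s^{1/(q(\cdot)-1)}\text{ is integrable in a neighborhood of }z\big\},
\]
where $1^\infty:=1$. Then, for every $u\in\BV^\px(\Omega;\R^m)$,
\[
\cF(u)=\int_\Omega f(\nabla u)^{p(x)}\,dx+\int_Y\gamma(x_n)\,f^\infty\Big(\frac{dD^su}{d|D^su|}\Big)\,d|D^su|.
\]
This agrees with \eqref{eq:old} for all such $u$ if and only if $\gamma(x_n)=1$ for all $x\in Y$.
\end{enumerate}
\end{theorem}

Part (1) contains the result proved in \cite{BHHZ}, and the factor $e^\kappa$ is attained (Example~\ref{ex:sharp}). The weight in (3) is of the kind found by Bouchitt\'e and Valadier \cite{BouV88} for convex functionals on measures, a setting which includes convex problems in one dimension. For recent work on one-dimensional relaxation, see \cite{Hug26}.

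The proof of Theorem~\ref{thm:main} has two independent parts. In Section~\ref{sect:linear} we treat linear growth. The bulk and jump parts are found by the argument of \cite{BouFM98}. For the Cantor part, we use Alberti's rank-one theorem \cite{Alb93} to reduce to maps with values in a line. We then prove a coarea formula for the singular energy of such maps, based on the fact that the relaxed functional is subadditive in $u$ on null sets. In scalar problems the use of the coarea formula goes back to \cite{Dal80,BouD93}, and the link between Cantor parts and small jumps is familiar from \cite{BouBB95}.

In Section~\ref{sect:trunc} we show that $\cF$ is the supremum of the relaxations of the $F_k$. Approximation from below by linear growth integrands is also used in \cite{BHHZ}, where the integrand is modified above a fixed size of the gradient. That approximation converges to \eqref{eq:old} and so misses the weight. We cut at a fixed slope instead, and recover the full energy by a Lipschitz truncation whose level depends on the point. Section~\ref{sect:proofs} contains the proofs of the three theorems and the examples.

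\section{Preliminaries}\label{sect:prelim}

We write $a\lesssim b$ if $a\le Cb$, where the constant $C$ may change from line to line, and $a\approx b$ if $a\lesssim b\lesssim a$. Balls are open, $sB$ is the concentric dilate of $B$, and $g_B$ is the mean of $g$ over $B$. A set $E$ has \emph{lower density zero} at $x$ if $\liminf_{r\to0}r^{-n}|E\cap B(x,r)|=0$. We often omit the target $\R^m$ from the notation for function spaces.

\subsection*{Generalized Orlicz spaces}
By a \emph{convex $\Phi$-function} we mean here a function $\phi:\Omega\times[0,\infty)\to[0,\infty)$ which is Borel in $x$, convex in $t$ and zero at $t=0$. Its conjugate is $\phi^*(x,s):=\sup_{t\ge0}(st-\phi(x,t))$.

\begin{definition}
We consider the following conditions, required for all $x,y\in\Omega$ and $t\ge0$.
\begin{itemize}
\item[(A0)] $\phi(x,1)\approx1$.
\item[(A1)] For every $K>0$ there is $C_K$ such that $\phi(x,t)\le C_K(\phi(y,t)+1)$ whenever $\phi(y,t)\,|x-y|^n\le K$.
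\item[(aDec)] $\phi(x,2t)\lesssim\phi(x,t)$.
\end{itemize}
\end{definition}

Taken together, these are equivalent to the conditions with the same names in \cite{BHHZ,EleHH25}, and \emph{we assume them from now on}. The slope
\[
\theta(x,t):=\frac{\phi(x,t)}t,\qquad\theta(x,0):=0,
\]
is increasing in $t$, is uniformly bounded for $t\le1$, and satisfies $\theta(x,2t)\lesssim\theta(x,t)$. Moreover $t\lesssim\phi(x,t)+1$, and $\phi(\cdot,t)$ is bounded for each $t$.

The space $L^\phi$ carries the norm $\|u\|_\phi:=\inf\{\lambda>0\mid\int\phi(x,|u|/\lambda)\,dx\le1\}$, and $W^{1,\phi}$ consists of the Sobolev functions with $u,\nabla u\in L^\phi$. We have $L^\infty\hookrightarrow L^\phi\hookrightarrow L^1$. By (aDec), a sequence is bounded, or tends to zero, in $L^\phi$ exactly when the integrals $\int\phi(x,|u_h|)\,dx$ do so. See \cite{HarH19} for these facts.

An exponent $p\ge1$ is \emph{$\log$-H\"older continuous} if $|p(x)-p(y)|\le C/\log(e+\frac1{|x-y|})$. Then $p$ is bounded on $\Omega$, and $t^{|p(x)-p(y)|}\le C_K$ for $1\le t\le K|x-y|^{-n}$. Hence $t^{p(x)}$ satisfies all three conditions.

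The next lemma is a local form of the usual compact embedding (cf.\ \cite[Chapter~6]{HarH19}).

\begin{lemma}\label{lem:compact}
Let $A'\Subset A\subset\Omega$ be open. Suppose that $v_k\in W^{1,1}(A)$, $v_k\to u$ in $L^1(A)$ and $\sup_k\int_A\phi(x,|\nabla v_k|)\,dx<\infty$. Then $v_k\in L^\phi(A')$ and $v_k\to u$ in $L^\phi(A')$.
\end{lemma}

\begin{proof}
For $x\in A'$ and $0<s<\dist(A',\partial A)$ write $B=B(x,s)$ and $S_sg(x):=g_B$. Let $g:=|\nabla v_k|$ and $t:=g_B$. The integral of $g$ over $B\cap\{g>t/2\}$ is at least $\frac t2|B|$. As $\theta$ is increasing, it follows that $\inf_{y\in B}\phi(y,t/2)\le(\phi(\cdot,g))_B$. So some $y\in B$ satisfies
\[
\phi(y,t/2)\le(\phi(\cdot,g))_B+1\lesssim s^{-n},
\]
and (A1) and (aDec) give $\phi(x,t)\lesssim(\phi(\cdot,g))_B+1$. By Fubini's theorem, $\int_{A'}\phi(x,S_s|\nabla v_k|)\,dx\le C$ uniformly in $k$ and $s$.

Since $|v_k-S_\delta v_k|\le\int_0^\delta S_s|\nabla v_k|\,ds$ almost everywhere, Jensen's inequality yields $\|v_k-S_\delta v_k\|_{L^\phi(A')}\le C\delta$. For fixed $\delta$, the bounded functions $S_\delta v_k$ converge uniformly on $A'$. Thus $(v_k)$ is a Cauchy sequence in $L^\phi(A')$.
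\end{proof}

\subsection*{Functions of bounded variation}
We follow \cite[Chapter~3]{AmbFP00} and write
\[
Du=\nabla u\,\cL+D^su,\qquad D^su=[u]\otimes\nu_u\,\cH|_{J_u}+D^cu .
\]
The measure $|Du|$ vanishes on $\cH$-null sets. The Cantor part is concentrated on a Lebesgue null Borel set of points at which $u$ has an approximate limit $\tilde u$. By \cite{Alb93}, the matrix $dD^su/d|D^su|$ has rank one $|D^su|$-almost everywhere.

Recall that $z_h\to v$ \emph{strictly} in $\BV(A)$ if $z_h\to v$ in $L^1(A)$ and $|Dz_h|(A)\to|Dv|(A)$. Every $v\in\BV(A)$ is a strict limit of functions in $W^{1,1}(A)$, and on a ball $B$ the trace is continuous from strict convergence to $L^1(\partial B)$ \cite[Theorems~3.9 and~3.88]{AmbFP00}. By Gagliardo's theorem \cite{Gag57} and scaling, every $\psi\in L^1(\partial B)$ is the trace of some $z\in W^{1,1}(B)$ with $\int_B|\nabla z|\,dx\le C(n,m)\int_{\partial B}|\psi|\,d\cH$.

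The space $\BV^\phi(\Omega;\R^m)$ of \cite{EleHH25,BHHZ} consists of those $u\in L^\phi$ for which $\int_\Omega u\cdot\operatorname{div}w\,dx$ is bounded over $w\in C^1_0(\Omega;\R^{m\times n})$ with $\|w\|_{\phi^*}\le1$. It is denoted by $\BV^\px$ in the variable exponent case. By \cite[Theorem~5.2 and Lemma~5.4]{EleHH25}, applied to the components, every such $u$ is the $L^\phi$-limit of a bounded sequence in $W^{1,\phi}$. The converse follows from integration by parts and H\"older's inequality. In view of \eqref{eq:growth}, therefore,
\begin{equation}\label{eq:domain}
\{\cF<\infty\}=\BV^\phi(\Omega;\R^m)\subset\BV(\Omega;\R^m).
\end{equation}

\subsection*{Classical relaxation theorems}
We use two known results. For the first, see \cite{AceF84} and \cite[Chapter~9]{Dac08}.

\begin{lemma}\label{lem:AF}
Let $G$ be a Carath\'eodory function with $0\le G(x,\xi)\lesssim1+|\xi|$. Its quasiconvex envelope $QG\le G$ is a Carath\'eodory function which is Lipschitz in $\xi$, uniformly in $x$. For every open $A\subset\Omega$ and $w\in W^{1,1}(A)$ there are $w_h\in w+W^{1,1}_0(A)$ with $w_h\to w$ in $L^1(A)$ and $\int_AG(x,\nabla w_h)\,dx\to\int_AQG(x,\nabla w)\,dx$.
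\end{lemma}

\begin{lemma}[Ambrosio--Dal Maso \cite{AmbD92}]\label{lem:ADM}
Let $f$ satisfy {\rm(H)} and let $B$ be a ball. The $L^1$-relaxation of $\int_Bf(\nabla u)\,dx$ from $W^{1,1}(B)$ to $\BV(B)$ is $\int_Bf(\nabla u)\,dx+\int_Bf^\infty\big(\frac{dD^su}{d|D^su|}\big)\,d|D^su|$.
\end{lemma}

If $f$ satisfies (H), then it is Lipschitz and convex along rank-one lines. As $f(0)=0$, we have
\begin{equation}\label{eq:rankone}
f(t\xi)\le tf^\infty(\xi)\qquad\text{for $t\ge0$ and $\xi$ of rank one.}
\end{equation}

\section{Functionals with linear growth}\label{sect:linear}

In this section $G\ge0$ is a Carath\'eodory function with $\frac1\Lambda|\xi|-\Lambda\le G(x,\xi)\le\Lambda(1+|\xi|)$, and constants may depend on $\Lambda$. We write $\mm=\mm_G$. For open $A\subset\Omega$ let
\[
\cG(u,A):=\inf\Big\{\liminf_{h\to\infty}\int_AG(x,\nabla u_h)\,dx\ \Big|\ u_h\in W^{1,1}(A),\ u_h\to u\text{ in }L^1(A)\Big\}.
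\]
By a diagonal argument, $\cG(\cdot,A)$ is lower semicontinuous in $L^1(A)$, and the infimum is attained, as a limit, by some sequence. We call this a \emph{recovery sequence}. By Lemma~\ref{lem:AF}, neither $\cG$ nor $\mm$ changes if $G$ is replaced by $QG$, which obeys the same bounds. Increasing $\Lambda$, we may thus assume that $G$ is $\Lambda$-Lipschitz in $\xi$.

The first two parts of the next lemma are standard. The third will take the place of homogeneity in the coarea argument.

\begin{lemma}\label{lem:basic}
Let $u,v\in\BV(\Omega;\R^m)$. Then $\cG(u,\cdot)$ extends to a finite Borel measure on $\Omega$, and for every Borel set $E$,
\begin{enumerate}
\item $\cG(u,E)\le\Lambda(|E|+|Du|(E))$;
\item $|\cG(u,E)-\cG(v,E)|\le\Lambda|D(u-v)|(E)$;
\item $\cG(u+v,E)\le\cG(u,E)+\cG(v,E)$ if $|E|=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For open sets, (1) follows by strict approximation, and (2) follows by adding a strict approximation of $v-u$ to a recovery sequence for $u$ and using symmetry. The set function $\cG(u,\cdot)$ is increasing, and superadditive on disjoint open sets.

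Let $A'\Subset A$ and $V$ be open, and let $u_h$ and $v_h$ be recovery sequences for $u$ in $A$ and $V$. Choose $\zeta_1,\dots,\zeta_l\in C_0^\infty(A;[0,1])$, equal to $1$ on $A'$, such that the sets $S_i:=\{0<\zeta_i<1\}$ are disjoint. The energy of $\zeta_iu_h+(1-\zeta_i)v_h$ in $A'\cup V$ exceeds the sum of the energies of $u_h$ and $v_h$ by at most
\[
\Lambda\int_{S_i\cap V}1+|\nabla u_h|+|\nabla v_h|+|\nabla\zeta_i|\,|u_h-v_h|\,dx .
\]
The gradients are bounded in $L^1$, so for a suitable $i=i(h)$ this is at most $C/l+o(1)$. Hence $\cG(u,A'\cup V)\le\cG(u,A)+\cG(u,V)$. In particular, $\cG(u,W)\le\cG(u,A)+\cG(u,W\setminus K)$ whenever $K\subset A\Subset W$ with $K$ compact. Together with (1) this gives inner regularity, and then subadditivity. The De Giorgi--Letta criterion \cite[Theorem~1.53]{AmbFP00} provides the extension, and (1) and (2) pass to Borel sets by outer regularity.

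For (3), let $A\supset E$ be open and let $u_h$ be a recovery sequence for $u$ in $A$. We apply (2), with $A$ in place of $\Omega$, on $E$ and on $A\setminus E$. Since $|Du_h|(E)=0$,
\[
\cG(u_h+v,A)\le\cG(v,E)+\int_AG(x,\nabla u_h)\,dx+\Lambda|Dv|(A\setminus E).
\]
Lower semicontinuity gives $\cG(u+v,A)\le\cG(v,E)+\cG(u,A)+\Lambda|Dv|(A\setminus E)$, and (3) follows by outer regularity.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $u,v\in\BV(\Omega;\R^m)$ and let $B\Subset\Omega$ be a ball.
\begin{enumerate}
\item $|\mm(u,B)-\mm(v,B)|\le C\int_{\partial B}|u-v|\,d\cH$.
\item $\mm(u,B)\le\cG(u,B)$.
\item The lower limits in \eqref{eq:cell} do not change if $r$ is restricted to a dense set. The functions $G^a$, $G^j$ and $G^c$ are Borel. Moreover $G^j(x,a\otimes\nu)$ and $G^c(x,a\otimes\nu)$ vanish at $a=0$ and are Lipschitz in $a$, uniformly in $x$ and $\nu$.
\end{enumerate}
\end{lemma}

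\begin{proof}
For (1), add to a competitor a Gagliardo extension of the difference of the traces.

For (2), let $u_h$ be a recovery sequence in $B$ and let $z_h\in W^{1,1}(B)$ converge strictly to $u$. Take a ball $B'\Subset B$, put $R:=B\setminus B'$, and choose $\zeta\in C^\infty_0(B;[0,1])$ equal to $1$ on $B'$. By lower semicontinuity on $B'$,
\[
\limsup_h\int_RG(x,\nabla u_h)\,dx\le\cG(u,R),\qquad\limsup_h\int_R|\nabla z_h|\,dx\le|Du|(R).
\]
We test $\mm(z_h,B)$ with $\zeta u_h+(1-\zeta)z_h$. By (1), the continuity of the trace and the bounds on $G$,
\[
\mm(u,B)=\lim_h\mm(z_h,B)\le\cG(u,B)+C\big(|R|+|Du|(R)\big).
\]
Now let $B'\nearrow B$.

For (3), let $v$ be $\ell_\xi$ or $\sigma_{x,\xi}$, let $B_r:=B(x,r)$ and let $r<r'$. Extending a competitor in $B_r$ by $v$ creates no jump on $\partial B_r$. So (2) and Lemma~\ref{lem:basic}(1) give
\[
\mm(v,B_{r'})\le\mm(v,B_r)+\Lambda(\cL+|Dv|)(B_{r'}\setminus B_r).
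\]
Thus $\limsup_{r'\searrow r}\mm(v,B_{r'})\le\mm(v,B_r)$, which proves the first claim. For fixed $r$, the quantity $\mm(v,B(x,r))$ is upper semicontinuous in $(x,\xi)$. This follows from (1) and from translating a competitor, since $G$ is Lipschitz and translations are continuous in $L^1$. Taking rational $r$, we see that $G^a$ and $G^j$ are Borel. We have $G^j(x,0)=0$ because $\mm(0,B)\le\Lambda|B|$, and the Lipschitz bound for $G^j$ follows from (1). Both properties pass to $G^c$, in whose definition rational $t$ therefore suffice.
\end{proof}

The next result and its proof are due to Bouchitt\'e, Fonseca and Mascarenhas \cite{BouFM98}. We give the argument because our cell problems differ slightly from theirs.

\begin{proposition}\label{prop:jump}
Let $u\in\BV(\Omega;\R^m)$. The absolutely continuous part of $\cG(u,\cdot)$ is $G^a(x,\nabla u)\,\cL$, and its restriction to $J_u$ is $G^j(x,[u]\otimes\nu_u)\,\cH|_{J_u}$.
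\end{proposition}

\begin{proof}
Let $\lambda:=\cL+|Du|$. We only use balls $B\Subset\Omega$ with $\lambda(\partial B)=0$; for each center this excludes countably many small radii. Fix $\e>0$ and let $S$ be the set of points which are centers of arbitrarily small balls with
\[
\mm(u,B)<\cG(u,B)-\e\lambda(B).
\]
Let $\delta>0$. By the Vitali--Besicovitch theorem \cite[Section~1.5]{EvaG15}, there are finitely many such balls $B_i$, with disjoint closures and radii less than $\delta$, such that $\sum_i\lambda(B_i)\ge\frac12\lambda^*(S)$. Here $\lambda^*$ is the outer measure. Define $u_\delta$ by replacing $u$ in each $B_i$ by a competitor with energy less than $\cG(u,B_i)-\e\lambda(B_i)$. Then $D(u_\delta-u)$ is concentrated on $\bigcup_iB_i$, so that
\[
\cG(u_\delta,\Omega)\le\cG(u,\Omega)-\tfrac\e2\lambda^*(S).
\]
The Poincar\'e inequality and the bounds on $G$ give $\|u_\delta-u\|_1\le C\delta\lambda(\Omega)$. Letting $\delta\to0$, we obtain $\lambda^*(S)=0$ by lower semicontinuity. With Lemma~\ref{lem:cell}(2), this shows that for $\lambda$-almost every $x$
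\begin{equation}\label{eq:global}
\cG(u,B(x,r))=\mm(u,B(x,r))+o\big(\lambda(B(x,r))\big)\qquad\text{as }r\to0.
\end{equation}

We now use the blow-up properties of $\BV$ functions \cite[Section~3.7]{AmbFP00}. At $\cL$-almost every $x$ we have $\lambda(B(x,r))=O(r^n)$, and $(u(x+r\,\cdot)-\tilde u(x))/r$ converges strictly to $\ell_{\nabla u(x)}$ on the unit ball. By Lemma~\ref{lem:cell}(1) and the continuity of the trace,
\[
\mm(u,B(x,r))=\mm(\ell_{\nabla u(x)},B(x,r))+o(r^n).
\]
At $\cH$-almost every $x\in J_u$ we have $\lambda(B(x,r))/(\omega_{n-1}r^{n-1})\to|[u](x)|$, and $u(x+r\,\cdot)$ converges strictly to a constant plus $\sigma_{0,\xi}$, where $\xi=[u](x)\otimes\nu_u(x)$. Hence
\[
\mm(u,B(x,r))=\mm(\sigma_{x,\xi},B(x,r))+o(r^{n-1}).
\]
Both claims follow from \eqref{eq:global}, Lemma~\ref{lem:cell}(3) and differentiation of measures.
\end{proof}

We come to the Cantor part, first for maps with values in a line.

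\begin{lemma}\label{lem:coarea}
Let $v\in\BV(\Omega;\R)$, let $\nu:=dDv/d|Dv|$ and let $a\in\R^m$ be a unit vector. If $N$ is a Borel set with $|N|=0$ on which $v$ has an approximate limit $\tilde v$, then
\[
\cG(av,N)=\int_NG^c(x,a\otimes\nu)\,d|Dv|.
\]
\end{lemma}

\begin{proof}
Write $\chi_t:=\chi_{\{v>t\}}$ and $\mu_t:=|D\chi_t|$. By the coarea formula \cite[Theorem~3.40]{AmbFP00}, $Dv=\int_\R D\chi_t\,dt$ and $|Dv|=\int_\R\mu_t\,dt$. Integrating $\nu$ against the first identity and comparing with the second, we find that $D\chi_t=\nu\mu_t$ for almost every $t$. For such $t$, the derivative of $\chi_t$ has only a jump part, and $\{v>t\}$ has density $\frac12$ at $\mu_t$-almost every point. Consequently
\begin{equation}\label{eq:level}
\mu_t(N\cap\{\tilde v\ne t\})=0 .
\end{equation}
Moreover, Proposition~\ref{prop:jump} and Lemma~\ref{lem:basic}(1) give $\cG(sa\chi_t,N)=\int_NG^j(x,sa\otimes\nu)\,d\mu_t$ for $s>0$. Thus
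\[
I(s):=\int_N\frac{G^j(x,sa\otimes\nu)}s\,d|Dv|=\frac1s\int_\R\cG(sa\chi_t,N)\,dt .
\]
Let $A\supset N$ be open. By outer regularity, $\eta(A):=\Lambda|A|+\Lambda|Dv|(A\setminus N)$ can be made arbitrarily small.

\emph{Upper bound.} For $0<\tau<s$ let $t_i:=\tau+is$, $i\in\mathbb Z$, and $v_{s,\tau}:=s\lceil(v-\tau)/s\rceil$. Then $|v_{s,\tau}-v|\le s$. For almost every $\tau$ we have $\sum_i\mu_{t_i}(\Omega)<\infty$ and $Dv_{s,\tau}=s\sum_iD\chi_{t_i}$. By \eqref{eq:level}, the restrictions to $N$ of the terms of this sum are concentrated on disjoint sets. Lemma~\ref{lem:basic}(1) and (2) therefore give
\[
\cG(av_{s,\tau},A)\le\sum_i\big[\cG(sa\chi_{t_i},N)+\Lambda s\,\mu_{t_i}(A\setminus N)\big]+\Lambda|A| .
\]
The mean of the right-hand side over $\tau\in(0,s)$ is $I(s)+\eta(A)$. We choose $\tau=\tau(s)$ for which the right-hand side does not exceed its mean, let $s\to0$ and use lower semicontinuity. Then we let $\eta(A)\to0$ and obtain
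\[
\cG(av,N)\le\liminf_{s\to0}I(s)\le\int_NG^c(x,a\otimes\nu)\,d|Dv| .
\]

\emph{Lower bound.} Fix $s>0$. For $t\in\R$ and $h\in\N$ let
\[
z_{t,h}:=\int_t^{t+s/h}\chi_\tau\,d\tau=\min\{(v-t)_+,s/h\},\qquad N_{t,h}:=N\cap\{t<\tilde v<t+s/h\}.
\]
By \eqref{eq:level}, the measure $Dz_{t,h}$ equals $Dv$ on $N_{t,h}$ and vanishes on $N\setminus N_{t,h}$. Using all three parts of Lemma~\ref{lem:basic}, we get
\[
\cG(haz_{t,h},N)\le h\,\cG(az_{t,h},N)=h\,\cG(av,N_{t,h}).
\]
Since $hz_{t,h}\to s\chi_t$ in $L^1(\Omega)$, lower semicontinuity on $A$ yields, for almost every $t$,
\[
\cG(sa\chi_t,N)\le\liminf_{h\to\infty}\Big[h\,\cG(av,N_{t,h})+\Lambda h\int_t^{t+s/h}\mu_\tau(A\setminus N)\,d\tau\Big]+\Lambda|A| .
\]
Each point of $N$ lies in $N_{t,h}$ for $t$ in an interval of length $s/h$. So Fatou's lemma and Fubini's theorem give
\[
\int_{-R}^R\cG(sa\chi_t,N)\,dt\le s\,\cG(av,N)+(s+2R)\,\eta(A).
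\]
Letting $\eta(A)\to0$ and then $R\to\infty$, we find that $I(s)\le\cG(av,N)$. The same holds for every Borel subset of $N$. Hence the density of $\cG(av,\cdot)|_N$ with respect to $|Dv|$ is at least $G^j(x,sa\otimes\nu)/s$ at $|Dv|$-almost every point of $N$. It remains to take the supremum over rational $s$.
\end{proof}

\begin{theorem}\label{thm:linear}
For every $u\in\BV(\Omega;\R^m)$,
\[
\cG(u,\Omega)=\int_\Omega G^a(x,\nabla u)\,dx+\int_{J_u}G^j(x,[u]\otimes\nu_u)\,d\cH+\int_\Omega G^c\Big(x,\frac{dD^cu}{d|D^cu|}\Big)\,d|D^cu| .
\]
\end{theorem}

\begin{proof}
Let $N$ be a Lebesgue null Borel set which carries $D^cu$ and on which $u$ has an approximate limit. By Lemma~\ref{lem:basic}(1), the singular part of $\cG(u,\cdot)$ is concentrated on the disjoint union $J_u\cup N$. In view of Proposition~\ref{prop:jump}, we only need to compute $\cG(u,N)$.

By Alberti's theorem, $Du|_N=D^cu=a\otimes\nu\,|D^cu|$ for Borel unit vector fields $a$ and $\nu$. Given $\e\in(0,1)$, split $N$ into finitely many Borel sets $N_i$ such that $|a-b_i|<\e$ on $N_i$ for constant unit vectors $b_i$. Let $v_i:=b_i\cdot u$ and $a_i:=(b_i\cdot a)b_i$. On $N_i$ we have $b_i\cdot a>0$, $|a-a_i|<\e$ and
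\[
Dv_i=(b_i\cdot a)\,\nu\,|D^cu|,\qquad D(u-b_iv_i)=(a-a_i)\otimes\nu\,|D^cu| .
\]
Since $G^c$ is positively $1$-homogeneous, Lemma~\ref{lem:coarea} gives
\[
\cG(b_iv_i,N_i)=\int_{N_i}G^c(x,a_i\otimes\nu)\,d|D^cu| .
\]
By Lemmas~\ref{lem:basic}(2) and \ref{lem:cell}(3), it follows that
\[
\Big|\cG(u,N_i)-\int_{N_i}G^c(x,a\otimes\nu)\,d|D^cu|\Big|\le C\e\,|D^cu|(N_i).
\]
We sum over $i$ and let $\e\to0$.
\end{proof}

\section{Truncated functionals}\label{sect:trunc}

Let $F$ be as in Theorem~\ref{thm:main}. We show that a sequence with bounded truncated energies can be modified so that its full energy is asymptotically no larger. The construction is a variant of the Lipschitz truncation of Acerbi and Fusco \cite{AceF84}. We borrow the selection of a good level from \cite{DieMS08} and the use of Whitney averages from \cite{DieKS13}. The difference is that the level is imposed on the slope $\theta(x,|\nabla u|)$ and not on $|\nabla u|$.

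\begin{proposition}\label{prop:trunc}
Let $A'\Subset A\subset\Omega$ be open and let $u_k\in W^{1,1}(A;\R^m)$ satisfy $\sup_k\int_AF_k(x,\nabla u_k)\,dx<\infty$. Then there are $v_k\in W^{1,1}(A;\R^m)$ such that $\|v_k-u_k\|_{W^{1,1}(A)}\to0$ and, for all large $k$,
\[
\int_{A'}F(x,\nabla v_k)\,dx\le\int_AF_k(x,\nabla u_k)\,dx+\frac C{\log k}.
\]
\end{proposition}

\begin{proof}
Throughout the proof $k$ is large, $g:=|\nabla u_k|$, and constants do not depend on $k$.

\emph{Step 1: the level.} By \eqref{eq:growth}, $\min\{\phi(x,g),kg\}\le M(F_k(x,\nabla u_k)+M)$. Hence
\[
\int_0^k\int_{\{\theta(x,g)>L\}}g\,dx\,dL=\int_Ag\min\{\theta(x,g),k\}\,dx\le C .
\]
The integral of $1/L$ over $[k^{1/4},k^{1/2}]$ is $\frac14\log k$. So we can fix $L$ in this interval such that
\[
L\int_Eg\,dx\le\frac C{\log k},\qquad\text{where }E:=\{x\in A\mid\theta(x,g(x))>L\}.
\]

\emph{Step 2: the bad set.} Call a ball $B$ \emph{bad} if $5B\subset A$ and $\theta(y,g_B/2)>L$ for every $y\in5B$. Let $B$ be bad. Since $\theta$ is increasing, $g<g_B/2$ on $5B\setminus E$. Since $L$ is large, $g_B/2>1$. The first fact gives $\frac12g_B|B|\le\int_{B\cap E}g\,dx$, and so
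\[
|5B|+\int_{5B\setminus E}g\,dx\le5^ng_B|B|\le2\cdot5^n\int_{B\cap E}g\,dx .
\]
Let $U\subset A$ be the union of the bad balls. It is covered by the fivefold dilates of a disjoint family of bad balls. Therefore
\begin{equation}\label{eq:U}
L\Big(|U|+\int_Ug\,dx\Big)\lesssim L\int_Eg\,dx\lesssim\frac1{\log k}.
\end{equation}

\emph{Step 3: the modification.} Take a Whitney covering of $U$ by balls $B_i=B(x_i,r_i)$ with $r_i=\frac1{20}\dist(x_i,\R^n\setminus U)$, together with a partition of unity $\zeta_i\in C_0^\infty(B_i)$ on $U$. Thus $|\nabla\zeta_i|\lesssim1/r_i$ and the balls $4B_i$ have bounded overlap. If $B_l$ meets $B_i$, then $r_l\approx r_i$ and $B_l\subset4B_i$. Set
\[
v_k:=u_k-\sum_i\zeta_i\big(u_k-(u_k)_{B_i}\big).
\]
By the Poincar\'e inequality, the series converges absolutely in $W^{1,1}(A)$ and its norm is at most $C\int_Ug\,dx$, which tends to zero. Moreover $\nabla v_k=\nabla u_k$ almost everywhere in $A\setminus U$. In $B_i$, the Poincar\'e inequality gives
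\[
|\nabla v_k|=\Big|\sum_l\big((u_k)_{B_l}-(u_k)_{4B_i}\big)\otimes\nabla\zeta_l\Big|\lesssim g_{4B_i}=:t_i .
\]

\emph{Step 4: the energy in $U$.} Suppose that $B_i$ meets $A'$ and let $B:=21B_i$. Since $r_i\lesssim|U|^{1/n}\to0$, we have $5B\subset A$ for large $k$, uniformly in $i$. The ball $B$ is not contained in $U$, so it is not bad. Hence $\theta(y,g_B/2)\le L$ for some $y\in5B$. As $t_i\lesssim g_B$ and $\theta$ is doubling, $\phi(y,t_i)\lesssim Lt_i$. For $x\in B_i$ it follows from \eqref{eq:U} that
\[
\phi(y,t_i)\,|x-y|^n\lesssim Lt_ir_i^n\lesssim L\int_Ug\,dx\le C .
\]
Thus (A1) applies and gives $\phi(x,t_i)\lesssim Lt_i+1$ in $B_i$. By \eqref{eq:growth}, (aDec) and \eqref{eq:U},
\[
\int_{A'\cap U}F(x,\nabla v_k)\,dx\lesssim\sum_i(Lt_i+1)|B_i|\lesssim L\int_Ug\,dx+|U|\lesssim\frac1{\log k}.
\]

\emph{Step 5: the energy outside $U$.} Let $x\in A\setminus U$ be a Lebesgue point of $g$. For small $r$, the ball $B=B(x,r)$ is not bad, $5B\subset A$ and $g(x)\le2g_B$. As in Step~4, there is $y\in5B$ with $\phi(y,g(x))\lesssim Lg(x)$. If $r$ is small enough, (A1) applies with $K=1$, and so
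\[
F(x,\nabla u_k(x))\lesssim Lg(x)+1\le\sqrt k\,(1+g(x)).
\]
For large $k$ this implies that $F(x,\nabla v_k)=F_k(x,\nabla u_k)$ almost everywhere in $A\setminus U$. Together with Step~4, this completes the proof.
\end{proof}

Each $F_k$ satisfies the assumptions of Section~\ref{sect:linear}. Let $\cF_k(u,\cdot)$ be the measure $\cG(u,\cdot)$ for $G=F_k$.

\begin{proposition}\label{prop:sup}
If $u\in\BV(\Omega;\R^m)\cap L^\phi(\Omega;\R^m)$, then $\cF(u)=\sup_k\cF_k(u,\Omega)$.
\end{proposition}

\begin{proof}
The measures $\cF_k(u,\cdot)$ increase with $k$, so $\mu:=\sup_k\cF_k(u,\cdot)$ is a Borel measure. Since $F\ge F_k$,
\begin{equation}\label{eq:lower}
\mu(A)\le\liminf_{h\to\infty}\int_AF(x,\nabla v_h)\,dx
\end{equation}
whenever $A$ is open and $v_h\in W^{1,1}(A)$ converge to $u$ in $L^1(A)$. Hence $\mu(\Omega)\le\cF(u)$. For the converse we may assume that $\mu(\Omega)<\infty$.

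We first argue locally. Let $V\Subset\Omega$ be open and $\eta>0$. Choose open sets with $V\Subset A'\Subset A\subset\Omega$ and $\mu(A)<\mu(\overline V)+\eta$. There are $u_k\in W^{1,1}(A)$ with $\|u_k-u\|_{L^1(A)}\le\frac1k$ and $\int_AF_k(x,\nabla u_k)\,dx\le\mu(A)+\frac1k$. Proposition~\ref{prop:trunc} and Lemma~\ref{lem:compact} then give, for large $k$, functions $v_k\in W^{1,\phi}(V)$ with
\begin{equation}\label{eq:local}
v_k\to u\text{ in }L^\phi(V)\qquad\text{and}\qquad\int_VF(x,\nabla v_k)\,dx\le\mu(\overline V)+\eta .
\end{equation}

Now fix $\e>0$ and let $d:=\dist(\cdot,\partial\Omega)$ on $\Omega$. Choose $\delta>0$ such that $\Omega':=\{d>\delta\}$ satisfies $(\mu+\cL)(\Omega\setminus\Omega')<\e$. Let $V_0:=\{d>\delta/2\}$ and $V_i:=\{2^{-i-1}\delta<d<2^{1-i}\delta\}$ for $i\ge1$. Each point lies in at most three of the sets $\overline{V_i}$, and only $\overline{V_0}$ meets $\Omega'$. Let $\zeta_i\in C_0^\infty(V_i)$ be a partition of unity on $\Omega$. By \eqref{eq:local}, there are $w_i\in W^{1,\phi}(V_i)$ with
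\begin{gather*}
\int_{V_i}F(x,\nabla w_i)\,dx\le\mu(\overline{V_i})+2^{-i}\e,\\
\|w_i-u\|_{L^\phi(V_i)}+\int_{V_i}\phi\big(x,|\nabla\zeta_i|\,|w_i-u|\big)\,dx\le2^{-i}\e .
\end{gather*}
By \eqref{eq:lower} we can also require that $\int_{\Omega'}F(x,\nabla w_0)\,dx\ge\mu(\Omega')-\e$. Then
\[
\sum_{i\ge0}\int_{V_i\setminus\Omega'}F(x,\nabla w_i)\,dx\le7\e .
\]
The function $w:=\sum_i\zeta_iw_i$ equals $w_0$ in $\Omega'$, satisfies $\|w-u\|_\phi\le2\e$, and has gradient
\[
\nabla w=\sum_i\zeta_i\nabla w_i+\sum_i(w_i-u)\otimes\nabla\zeta_i .
\]
From \eqref{eq:growth} and (aDec) we obtain $\int_{\Omega\setminus\Omega'}F(x,\nabla w)\,dx\le C\e$. Hence $w\in W^{1,\phi}(\Omega)$ and $\int_\Omega F(x,\nabla w)\,dx\le\mu(\Omega)+C\e$. As $\e$ is arbitrary, $\cF(u)\le\mu(\Omega)$.
\end{proof}

\section{Proofs of main results}\label{sect:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:linear} to each $F_k$. The densities $F_k^a$, $F_k^j$ and $F_k^c$ are non-negative and increase with $k$. The formula thus follows from Proposition~\ref{prop:sup} and monotone convergence. The last claim is \eqref{eq:domain}.
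\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Condition \eqref{eq:growth} follows from (H), (A0) and (aDec). We begin with the cell problems for $f$ itself. Quasiconvexity and Lipschitz continuity give $\mm_f(\ell_\xi,B)=f(\xi)|B|$. The density $f^j$ does not depend on $x$, so comparing Proposition~\ref{prop:jump} with Lemma~\ref{lem:ADM} for $u=\sigma_{x,\xi}$ shows that $f^j(\xi)=f^\infty(\xi)$ for rank-one $\xi$.

Let $s\ge0$ and let $k$ be so large that $sf(\xi)\le k(1+|\xi|)$ for all $\xi$. By Young's inequality, $F_k(y,\xi)\ge sf(\xi)-\phi^*(y,s)$. Hence
\begin{equation}\label{eq:young}
\mm_{F_k}(v,B)\ge s\,\mm_f(v,B)-\int_B\phi^*(y,s)\,dy .
\end{equation}
Taking $v=\sigma_{x,\xi}$, we obtain $F^j\ge\gamma_-f^\infty$.

Next we claim that $\phi^*(\cdot,s)$ is bounded near $x$ if $0\le s<\phi'_\infty(x)$. This implies that $\gamma_-\ge\phi'_\infty$. It suffices to find $t>0$ such that $\phi(y,t)>st$ for all $y$ near $x$, since then $\phi^*(y,s)\le st$. If $x\in Y$, such a $t$ exists by lower semicontinuity. If $x\notin Y$, choose $t$ with $\phi(x,t)>C_1(st+1)$ and use (A1) with $K=1$. This applies to $y$ near $x$ because $\phi(\cdot,t)$ is bounded.

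We turn to the bulk density. By the claim, almost every $x$ is a Lebesgue point of $\phi^*(\cdot,s)$ for all rational $s\in[0,\phi'_\infty(x))$, and also of $\phi(\cdot,t)$ for all rational $t$. For such $x$ and $s$, \eqref{eq:young} with $v=\ell_\xi$ gives $F^a(x,\xi)\ge sf(\xi)-\phi^*(x,s)$. For $\xi\ne0$, let $s$ increase to the right derivative $s_0\in(0,\phi'_\infty(x)]$ of $\phi(x,\cdot)$ at $f(\xi)$. Then
\[
F^a(x,\xi)\ge s_0f(\xi)-\phi^*(x,s_0)=\phi(x,f(\xi)).
\]
This lower bound is trivial for $\xi=0$. Testing with $\ell_\xi$ itself gives $F^a(x,\xi)\le\phi(x,t)$ for every rational $t>f(\xi)$. Thus $F^a(x,\cdot)=F(x,\cdot)$.

For the upper bound on the singular densities, let $s>\gamma_+(x)$, $\xi=a\otimes\nu\ne0$ and $\e\in(0,1)$. Let $Z$ be the set \eqref{eq:exc} with $T:=f^\infty(\xi)/\e$. In $B=B(x,r)$ consider
\[
w(y):=a\max\Big\{-\frac12,\min\Big\{\frac12,\frac{(y-x)\cdot\nu}{\e r}\Big\}\Big\}.
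\]
Its gradient is $\xi/(\e r)$ on a slab of volume at most $\e\omega_{n-1}r^n$ and zero elsewhere. On the slab, $f(\nabla w)\le T/r$ by \eqref{eq:rankone}. For $y\in B\setminus Z$, $y\ne x$, we have $\theta(y,T/r)\le\theta(y,T/|x-y|)\le s$. Hence
\[
\int_BF_k(y,\nabla w)\,dy\le sf^\infty(\xi)\,\omega_{n-1}r^{n-1}+k\Big(1+\frac{|\xi|}{\e r}\Big)|Z\cap B| .
\]
The last term is $o(r^{n-1})$ along a sequence of radii tending to zero. Moreover $\int_{\partial B}|w-\sigma_{x,\xi}|\,d\cH\lesssim\e|a|r^{n-1}$. By Lemma~\ref{lem:cell}(1), $F_k^j(x,\xi)\le sf^\infty(\xi)+C(k)\e|a|$. Letting $\e\to0$, then $k\to\infty$ and $s\to\gamma_+(x)$, we get $F^j\le\gamma_+f^\infty$. Since $f^\infty$ is positively $1$-homogeneous, the same bound holds for $F^c$.

Finally, let $u\in\BV^\phi(\Omega;\R^m)$. Since $\cF(u)<\infty$ and $F^j=F^c=\infty$ on rank-one matrices outside $Y$, Theorem~\ref{thm:main} shows that
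\begin{equation}\label{eq:onY}
|D^su|(\Omega\setminus Y)=0 .
\end{equation}
As $|D^su|$ vanishes on $\cH$-null sets, \eqref{eq:explicit} follows under the stated assumption on $\gamma_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:px}]
Theorem~\ref{thm:comp} applies to $\phi(x,t)=t^{p(x)}$, with $\phi'_\infty=1$ in $Y$.

(1) Let $x\in Y$, $s>\kappa(x)$ and $T>0$. Outside a set of lower density zero at $x$,
\[
\theta\Big(y,\frac T{|x-y|}\Big)=T^{p(y)-1}|x-y|^{1-p(y)}\le T^{p(y)-1}e^s ,
\]
and $T^{p(y)-1}\to1$ as $y\to x$. Hence $\gamma_+(x)\le e^{\kappa(x)}$, and the claims follow.

(2) Since $f$ is Lipschitz, $f(t\xi)/t$ converges uniformly on the unit sphere, and the limit is bounded away from zero there. So, for fixed $\lambda>0$, we have $f(\lambda\xi)/f(\xi)\to\lambda$ as $|\xi|\to\infty$. Let $x\in Y$, $\e>0$ and $k\in\N$. As $p(y)\to1$ when $y\to x$, there is $C$ such that
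\[
F_k(y,\lambda\xi)\le(1+\e)\lambda F_k(y,\xi)+C
\]
for all $\xi$ and all $y$ near $x$. Multiplying competitors by $\lambda$, we obtain $F^j(x,\lambda\xi)\le\lambda F^j(x,\xi)$. Thus $F^c=F^j$ in $Y$. Outside $Y$ this holds by (1).

(3) For $s\ge1$ we have $\phi^*(y,s)\le s\cdot s^{1/(q(y_n)-1)}$. If the right-hand side is an integrable function of $y_n$ near $x_n$, then its integral over $B(x,r)$ is $o(r^{n-1})$. Hence $\gamma(x_n)\le\gamma_-(x)$. In particular $1\le\gamma(x_n)\le e^{\kappa(x)}$ in $Y$.

We next show that
\begin{equation}\label{eq:layer}
F^j(x,\xi)=F^c(x,\xi)=\gamma(x_n)f^\infty(\xi)
\end{equation}
when $x\in Y$ and $\xi=a\otimes e_n\ne0$. Only the upper bound for $F^j$ remains to be proved. Let $s>\gamma(x_n)$, $T:=f^\infty(\xi)$ and $J:=(x_n-\e r,x_n+\e r)$. Since $\int_Js^{1/(q-1)}\,dz=\infty$, there is a bounded measurable $\psi$, vanishing outside $J$, with $0\le\psi\le s^{1/(q-1)}$ and $\int_\R\psi\,dz=T$. Put
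\[
w(y):=\frac aT\int_{-\infty}^{y_n}\psi\,dz-\frac a2 .
\]
By \eqref{eq:rankone}, $f(\nabla w)^{p(y)}\le\psi(y_n)^{q(y_n)}\le s\psi(y_n)$. So the energy of $w$ in $B(x,r)$ is at most $sT\omega_{n-1}r^{n-1}$. Its trace differs from that of $\sigma_{x,\xi}$ by at most $C\e|a|r^{n-1}$ in $L^1$. Lemma~\ref{lem:cell}(1) gives $F^j_k(x,\xi)\le sT+C(k)\e|a|$, and \eqref{eq:layer} follows.

If $x_n$ is a density point of $K:=\{q=1\}$, then $\kappa(x)=0$, and \eqref{eq:layer} holds for every rank-one $\xi$ by (1). The other points of $K$ form a null set $K_0$. For $i<n$, the set $\{x_n\in K_0\}$ is the union of a null family of lines parallel to $e_i$. By slicing \cite[Section~3.11]{AmbFP00}, $|D_iu|$ vanishes on it. On this set, therefore, $dD^su/d|D^su|$ has the form $a\otimes e_n$ at $|D^su|$-almost every point. Thus \eqref{eq:layer} applies $|D^su|$-almost everywhere in $Y$, and the formula follows from Theorem~\ref{thm:main} and \eqref{eq:onY}.

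If $\gamma(x_n)=1$ throughout $Y$, the formula is \eqref{eq:old}. If $\gamma(x_n)>1$ for some $x\in Y$, the two differ at $u=\sigma_{x,a\otimes e_n}$ with $a\ne0$. This function belongs to $\BV^\px(\Omega;\R^m)$ by (1), Theorem~\ref{thm:main} and \eqref{eq:domain}.
\end{proof}

We end with two examples. The first shows that \eqref{eq:old} can fail for $\log$-H\"older exponents, on both the jump and the Cantor part, for every $f$ satisfying (H).

\begin{example}\label{ex:sharp}
Let $c>0$, let $K\subset\R$ be compact, and let $p(x)=q(x_n)$ with
\[
q(z):=1+\frac c{\log(e+1/\dist(z,K))}.
\]
The function $t\mapsto1/\log(e+1/t)$ is increasing and subadditive, so $q$ is $\log$-H\"older continuous. Here $s^{1/(q(z)-1)}=(e+1/\dist(z,K))^\beta$ with $\beta=\frac1c\log s$.

If $K=\{0\}$, this is integrable near $0$ exactly when $\beta<1$. Thus $\gamma(0)=e^c$, and a jump across $\{x_n=0\}$ costs $e^c$ times the amount in \eqref{eq:old}. Since $\kappa\le c$ in $Y$, the upper bound in Theorem~\ref{thm:px}(1) is attained.

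Let $K$ instead be the middle-thirds Cantor set, of dimension $\alpha=\log2/\log3$. Summing over the gaps, we see that integrability near a point of $K$ is equivalent to $\sum_i2^i3^{-i(1-\beta)}<\infty$, that is, to $\beta<1-\alpha$. Hence $\gamma=e^{c(1-\alpha)}$ in $K$. If $\Omega=(0,1)^n$ and $u(x)=a\,v(x_n)$, where $v$ is the Cantor function, then
\[
\cF(u)=e^{c(1-\alpha)}f^\infty(a\otimes e_n).
\]
So the weight depends on the geometry of $Y$ as well as on the modulus of continuity of $p$.
\end{example}

\begin{example}\label{ex:dp}
Let $\phi(x,t)=t+b(x)t^q$, where $b\ge0$ is $\alpha$-H\"older continuous and $1<q\le1+\frac\alpha n$. Conditions (A0) and (aDec) are clear. Condition (A1) holds because $|b(x)-b(y)|\,t^{q-1}\le C_K$ when $t\le K|x-y|^{-n}$. If $b(x)=0$, then
\[
\theta\Big(y,\frac T{|x-y|}\Big)\le1+CT^{q-1}|x-y|^{\alpha-(q-1)}\to1\qquad\text{as }y\to x,
\]
since $n\ge2$. Thus $\gamma_+=\phi'_\infty=1$ in $Y=\{b=0\}$, and \eqref{eq:explicit} holds for every $f$ satisfying (H). In contrast to the variable exponent case, no weight appears even at the borderline $q=1+\frac\alpha n$.
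\end{example}

\end{document}
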